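\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Modular flats of oriented matroids]
{A modular flat of an oriented matroid gives a fiber bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Terao, Paris, and Falk and Proudfoot, a modular flat of a complex hyperplane arrangement makes the complement a fiber bundle over the complement of the localization. We prove the same for the complexification of every oriented matroid, realizable or not, and for modular flats of every rank.
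\end{abstract}

\maketitle

\section{Introduction}

A flat of a complex hyperplane arrangement is the set of all its hyperplanes that contain a given intersection. Dividing by that intersection projects the complement of the arrangement to the complement of a smaller arrangement, the \emph{localization} at the flat. Oriented matroids have such complements too. An oriented matroid is represented by an arrangement of pseudohyperplanes~\cite{FL}, which Bj\"orner and Ziegler~\cite{BZ} showed how to complexify. The complement of the complexification is an open manifold with the homotopy type of the Salvetti complex.

The projection need not be a fiber bundle. For the four planes $x=0$, $y=0$, $z=0$ and $x+y+z=0$, the fiber over $(x,y)$ has two punctures in general but only one when $x+y=0$. The right hypothesis is that the flat be \emph{modular}. The first examples are the bundles of Fadell and Neuwirth~\cite{FN}. Terao~\cite{Te} proved that a modular flat of corank one gives a bundle, and so identified supersolvable arrangements with the fiber-type arrangements of Falk and Randell~\cite{FR}. Paris~\cite{Pa} and Falk and Proudfoot~\cite{FP} proved local triviality in every corank.

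Modularity depends only on the matroid, so one may ask whether the fibration theorem holds for all oriented matroids. The known proofs use linear coordinates or Thom's isotopy lemma, and neither is available for pseudohyperplanes. The closest earlier result is due to M\"ucksch~\cite{Mu}. He shows that a modular flat of corank one gives a \emph{poset quasi-fibration} of Salvetti complexes, and deduces that supersolvable oriented matroids are aspherical. This is a statement about homotopy types. It leaves open whether the complements themselves form a bundle, in corank one or in general.

We prove that they do, in every corank (Theorem~\ref{main}). We represent the oriented matroid by its real Bergman fan, so that the bundle map is an explicit coordinate projection. This projection is locally trivial if and only if the flat is modular.

The difficulty is that the real arrangement in a fiber changes its combinatorial type as the base point moves. Near a point of the complexification, however, only the pseudohyperplanes that contain both its real and its imaginary part matter. They form a flat disjoint from the modular one, and we trivialize the real projection for one such flat at a time. This is done by induction on the local cones of the fan. The inductive step needs certain fibers to be balls, which we prove by showing that they are collapsible $PL$ manifolds. Dong~\cite{D} applies the same criterion to the bounded complex of a uniform affine oriented matroid. A theorem of Siebenmann~\cite{Si} then assembles the local products into a bundle.

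Section 2 describes the fan and collects the consequences of modularity that we need. In Section 3 we state the theorem and reduce it to a lemma about the real projection. That lemma is proved in Section 4. Section 5 contains the converse, two applications and a conjecture.

\section{Oriented matroids and modular flats}

Our reference for oriented matroids is~\cite{BLSWZ}. Let $E$ be a finite set. For sign vectors $X,Y\in\{+,-,0\}^E$ we write $\supp X$ for the support, $z(X)$ for the zero set, $X\circ Y$ for the composition, and
$$S(X,Y)=\{e: X_e=-Y_e\ne0\}$$
for the separation set. Sign vectors are ordered coordinatewise by $0<+$ and $0<-$. An \emph{oriented matroid} is a set $\L$ of sign vectors, its \emph{covectors}, which contains $0$, is closed under negation and composition, and satisfies \emph{elimination}: for $X,Y\in\L$ and $e\in S(X,Y)$, some $Z\in\L$ has $Z_e=0$ and agrees with $X\circ Y$ outside $S(X,Y)$.

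The zero sets of covectors are the \emph{flats} of the underlying matroid. Its rank function is denoted by $\rk$, and $r=\rk E$. We assume throughout that there are no loops. The maximal covectors are the \emph{topes}, and the minimal nonzero ones are the \emph{cocircuits}. The restriction to $A\subseteq E$ and the contraction by $A$ are
$$\L|A=\{X|_A:X\in\L\},\qquad
\L/A=\{X|_{E\setminus A}:X\in\L,\ X|_A=0\}.$$
We use three standard facts. Every covector is a composition of cocircuits below it. A sign vector is a covector if and only if it is orthogonal to every signed circuit. For $Y\in\L$, restriction is an isomorphism from $\L_{\ge Y}$ to $\L|z(Y)$.

For $x\in\R^E$ put $|x|=\max_e|x_e|$. For $t>0$ let $x^t$ be the sign vector whose entry at $e$ is the sign of $x_e$ if $|x_e|\ge t$, and zero otherwise. The \emph{real Bergman fan} of $\L$ (see~\cite{Ce}) is
$$V=V(\L)=\{x\in\R^E: x^t\in\L\text{ for all }t>0\}.$$
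If covectors are regarded as points of $\{1,-1,0\}^E$, then $V$ is the union of the cones spanned by the chains of $\L$. In particular
$$\Sigma(\L)=\{x\in V:|x|=1\}$$
is the order complex of $\L\setminus\{0\}$. Put $H_e=\{x\in V:x_e=0\}$.

The next proposition is part of the topological representation theory; see Sections 4.3, 4.7, 5.1 and 5.2 of~\cite{BLSWZ}. The $PL$ assertions in it come from shellability.

\begin{proposition}\label{topology}
Let $\L$ be an oriented matroid of rank $r$.
\begin{enumerate}
\item $\Sigma(\L)$ is a $PL$ $(r-1)$-sphere, and the sets $H_e$ cut out on it a pseudosphere arrangement representing $\L$.
\item For $Y<Z$ in $\L$, the order complex of the open interval $(Y,Z)$ is a $PL$ sphere, possibly empty.
\item If $\rk A=r$, then the pseudospheres indexed by $A$ divide $\Sigma(\L)$ into a regular cell complex with face poset $(\L|A)\setminus\{0\}$. Its closed cells are $PL$ balls.
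\end{enumerate}
\end{proposition}

Thus $V$ is homeomorphic to $\R^r$, and the $H_e$ are pseudohyperplanes. As in~\cite{BZ}, the \emph{complexification} is the arrangement of the sets $H_e\times H_e$ in $V\times V$. Its complement is the connected $2r$-manifold
$$M(\L)=(V\times V)\setminus\bigcup_{e\in E}(H_e\times H_e).$$
If $\L$ comes from a real hyperplane arrangement, then $M(\L)$ is homeomorphic to the usual complexified complement.

A flat $F$ is \emph{modular} if
$$\rk F+\rk G=\rk(F\cup G)+\rk(F\cap G)$$
for every flat $G$. Until Section 5 we fix a modular flat $F$, of corank $s=r-\rk F$. A \emph{complement} of $F$ is a flat $G$ with $F\cap G=\emptyset$ and $\rk(F\cup G)=r$. Such a flat has rank $s$, so that
\begin{equation}\label{sum}
\L|(F\cup G)=(\L|F)\times(\L|G).
\end{equation}

\begin{lemma}\label{modular}
Let $G$ be a flat.
\begin{enumerate}
\item $F\cap G$ is a modular flat of $\L|G$.
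\item If $F\cap G=\emptyset$, then $G$ is contained in a complement of $F$.
\item If $c\in\L|F$ vanishes on $F\cap G$, then $c$ extends to a covector of $\L$ that vanishes on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a flat $G'\subseteq G$, submodularity gives
$$\rk((F\cap G)\cup G')-\rk(F\cap G)\ge\rk(F\cup G')-\rk F.$$
The right side equals $\rk G'-\rk(F\cap G')$, and by submodularity again this is at least the left side. This proves (1).

If $e$ is outside the closure of $F\cup G$, then replacing $G$ by the closure of $G\cup\{e\}$ raises both $\rk G$ and $\rk(F\cup G)$ by one and leaves $F\cap G$ unchanged. Repeating this step proves (2).

For (3) we may assume that $c$ is a cocircuit. Its zero set $H\subset F$ has rank $\rk F-1$, and $H\cap G=F\cap G$. Hence
$$\rk(H\cup G)\le\rk H+\rk G-\rk(F\cap G)=\rk(F\cup G)-1.$$
A covector whose zero set is the closure of $H\cup G$ is therefore nonzero on $F$, and so it restricts to $c$ or to $-c$.
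\end{proof}

\begin{lemma}\label{lift}
Let $Z\in\L$ and $c\in\L|F$ with $c\le Z|_F$. Then $c=X|_F$ for some covector $X\le Z$.
\end{lemma}

\begin{proof}
Choose a minimal covector $X\le Z$ with $X|_F\ge c$, and suppose that $X|_F\ne c$. Consider the covectors $Y\ne X$ which vanish on $z(X)$ and satisfy $c\le Y|_F\le X|_F$. There is one by Lemma~\ref{modular}(3). Choose one with $S(X,Y)$ minimal, and note that this set is disjoint from $F$. If it contained an element $e$, then eliminating $e$ between $X$ and $Y$ would give another such covector with a smaller separation set. So $S(X,Y)=\emptyset$ and $Y<X$, contrary to the choice of $X$.
\end{proof}

The fibers will be described by the following oriented matroids. They are oriented versions of the complete principal truncation, which plays the same role in~\cite{FP}. The step of the proof that lifts a circuit is Brylawski's short-circuit property~\cite{Br}.

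\begin{lemma}\label{truncation}
Let $F\ne\emptyset$ and let $b$ be a tope of $\L|F$. Then
$$\L^b=\{X\in\L: X|_F\in\{0,b,-b\}\}$$
is an oriented matroid of rank $s+1$.
\end{lemma}

\begin{proof}
Among the axioms only elimination needs proof. Let $X,Y\in\L^b$ and $e\in S(X,Y)$. If $S(X,Y)$ is disjoint from $F$, elimination in $\L$ gives a member of $\L^b$. Otherwise $X|_F=-Y|_F=\pm b$, and the set $A=E\setminus S(X,Y)$ is disjoint from $F$. We claim that $W=(X\circ Y)|_A$ is a covector of $(\L/F)|A$.

Let $C$ be a signed circuit of $\L/F$ supported in $A$. If $\supp C$ is dependent in $\L$, it is a circuit of $\L$. If it is independent, then by modularity its closure meets $F$ in a flat of rank one, and adding an element of that flat to $\supp C$ gives a circuit of $\L$. In either case $C$ extends to a signed circuit $C'$ of $\L$ with at most one nonzero entry in $F$. The covectors $X\circ Y$ and $Y\circ X$ both equal $W$ on $A$, are opposite on $F$, and are orthogonal to $C'$. This forces $W$ to be orthogonal to $C$, and the claim follows.

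Thus some $Z\in\L$ vanishes on $F$ and equals $W$ on $A$. If $Z_e=0$ we are done. If not, $e$ separates $Z$ from one of $X$ and $Y$. Eliminating $e$ between these two covectors gives a member of $\L^b$ which vanishes at $e$ and equals $W$ on $A$.

Finally let $G$ be a complement of $F$. No nonzero covector vanishes on $F\cup G$, and by~\eqref{sum}
\begin{equation}\label{sumb}
\L^b|(F\cup G)=\{0,b,-b\}\times(\L|G).
\end{equation}
So $\L^b$ has rank $s+1$.
\end{proof}

\section{Outline of the proof}

We write $\pi$ for the map that forgets the coordinates outside $F$. Since $(\pi x)^t=x^t|_F$, it takes $V$ to $V_F=V(\L|F)$. For $F\ne\emptyset$ and a tope $b$ of $\L|F$, put
$$A_b=\{x\in V:\pi x=b\}.$$
This set lies in $V(\L^b)$ and projects radially onto an open hemisphere of $\Sigma(\L^b)$. By Lemma~\ref{truncation} it is a copy of $\R^s$, in which the $H_e$ with $e\notin F$ form an affine pseudohyperplane arrangement.

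Let $p:K\to B$ be a continuous map, and let $\D$ be a finite family of closed subsets of $K$. A \emph{product chart} at $x\in K$ is a homeomorphism $\phi$ from $U\times N$ onto an open neighborhood of $x$, where $U$ is an open neighborhood of $x$ in its fiber and $N$ is an open neighborhood of $p(x)$ in $B$, such that
$$p(\phi(w,u))=u,\qquad \phi(w,p(x))=w.$$
The chart \emph{respects} $\D$ if $\phi^{-1}(D)=(U\cap D)\times N$ for all $D\in\D$. The same term is used for trivializations of bundles. Product charts can be shrunk at will, and a product of charts is a chart for the product map.

\begin{theorem}\label{main}
Let $F$ be a modular flat of a loopless oriented matroid $\L$. Over $M(\L|F)$, the map $\pi\times\pi:V\times V\to V_F\times V_F$ has local trivializations that respect all the sets $H_e\times H_e$. In particular
$$\pi\times\pi:M(\L)\longrightarrow M(\L|F)$$
is a locally trivial fiber bundle. If $F\ne\emptyset$, then for every tope $b$ of $\L|F$ its fiber is homeomorphic to
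$$(A_b\times A_b)\setminus\bigcup_{e\notin F}(H_e\times H_e).$$
\end{theorem}

Two results from topology enter the proof. The first is Whitehead's theorem; see Corollary 3.28 of~\cite{RS}.

\begin{theorem}\label{whitehead}
A compact collapsible $PL$ manifold is a $PL$ ball.
\end{theorem}

The second takes the place of Thom's isotopy lemma.

\begin{theorem}[Siebenmann]\label{submersion}
Let $p:K\to B$ be a proper map between locally compact subsets of Euclidean spaces, whose fibers are compact polyhedra. Let $\D$ be a finite family of closed subsets of $K$ that meet each fiber in subpolyhedra. If $p$ has a product chart respecting $\D$ at every point, then $p$ has local trivializations respecting $\D$.
\end{theorem}

\begin{proof}
For $\D=\emptyset$ this is Corollary 6.14 of~\cite{Si}, applied to polyhedral fibers. We deduce the general case. Add $K$ itself to $\D$, and let $d$ bound the dimensions of the fibers. For each $D\in\D$ choose two cubes $Q$, and attach $D\times Q$ to $K$ along $D$ times a vertex of $Q$. Take the dimensions of the cubes to exceed $d$ and to differ pairwise by more than $d$. The enlarged space is proper over $B$ and has product charts, so it is a bundle.

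In each fiber, the part of $D\times Q$ is the closure of the set of points whose local dimension lies between $\dim Q$ and $\dim Q+d$. Hence every trivialization respects $D\times Q$. It then respects $D$, which is the intersection of its two attached pieces.
\end{proof}

We apply this to a truncation of $V$. Put
\begin{equation}\label{box}
\begin{gathered}
B=\{u\in V_F:|u|<1\},\qquad K=\{x\in V:|x|\le1,\ \pi x\in B\},\\
\partial K=\{x\in K:|x|=1\}.
\end{gathered}
\end{equation}
The map $\pi:K\to B$ is proper. Theorem~\ref{main} follows from the next lemma, whose proof occupies Section 4.

\begin{lemma}\label{key}
Let $G$ be a flat disjoint from $F$. At every point of $K$, the map $\pi:K\to B$ has a product chart respecting $\partial K$ and the $H_e$ with $e\in G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider $K\times K$ over $(B\times B)\cap M(\L|F)$. Let $\D$ consist of $\partial K\times K$, $K\times\partial K$ and all the sets $H_e\times H_e$. For a point $(x,y)$ of this space, the set
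$$G=\{e:x_e=y_e=0\}$$
is an intersection of two flats, hence a flat. It is disjoint from $F$ because $(\pi x,\pi y)\in M(\L|F)$. Take the product of the charts at $x$ and at $y$ given by Lemma~\ref{key}, and shrink it so that it misses $H_e\times H_e$ for every $e\notin G$. The result respects $\D$. By Theorem~\ref{submersion} there are local trivializations respecting $\D$.

Removing $\partial K\times K$ and $K\times\partial K$ proves the first assertion for the parts of $V$ and $V_F$ in the open unit cubes. Apply the function $t\mapsto t/(1-|t|)$ to every coordinate. Since it is odd and increasing, it maps these parts homeomorphically onto $V$ and $V_F$. It also commutes with $\pi$ and preserves each $H_e$. This proves local triviality. The space in the last assertion is the fiber over $(b,b)$, and the base is connected.
\end{proof}

\section{Product charts on $V$}

We first describe $V$ near a point. For $Y\le Z$ in $\L$ put $I=\supp Z\setminus\supp Y$. Given $a\in\R^I$ and $t\in\R$, let $a^{[t]}$ be the sign vector that agrees with $Z$ on $\supp Y\cup\{e\in I:a_e\ge t\}$ and is zero elsewhere. Define
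$$P(Y,Z)=\{a\in\R^I:a^{[t]}\in\L\text{ for all }t\in\R\}.$$
This is the positive Bergman fan~\cite{AKW} of a minor of $\L$. It is a point if $Y=Z$. Its intersection with $[-1,1]^I$ is the order complex of the closed interval $[Y,Z]$, where a covector $X$ is placed at the vertex of the cube that equals $1$ exactly on $I\cap\supp X$.

The fan $P(Y,Z)$ is invariant under adding a constant to all coordinates. For $g\in I$ it is therefore the product of $\R$ with the slice
$$P_g(Y,Z)=\{a\in P(Y,Z):a_g=0\}.$$
The slice is a simplicial fan whose link at the origin is the order complex of $(Y,Z)$. By Proposition~\ref{topology}(2), its subset $\{|a|\le1\}$ is a $PL$ ball with boundary $\{|a|=1\}$.

Let $x\in V$ have distinct nonzero absolute values $t_1>\dots>t_m$. Put $Y_0=0$ and $Y_i=x^{t_i}$. For $x'$ near $x$, use the coordinate $|x'_e|-t_i$ when $|x_e|=t_i$, and the coordinate $x'_e$ when $x_e=0$. The condition $(x')^t\in\L$ is automatic unless $t$ is near some $t_i$ or near $0$, and then it involves only the corresponding block of coordinates. Hence a neighborhood of $x$ in $V$ is identified with a neighborhood of the origin in
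\begin{equation}\label{localV}
P(Y_0,Y_1)\times\dots\times P(Y_{m-1},Y_m)\times V(\L|z(Y_m)).
\end{equation}
In the same way, let $a\in P(Y,Z)$ have distinct values $t_1>\dots>t_m$, and put $Y_0=Y$ and $Y_i=a^{[t_i]}$. Then a neighborhood of $a$ is identified with a neighborhood of the origin in
\begin{equation}\label{localP}
P(Y_0,Y_1)\times\dots\times P(Y_{m-1},Y_m).
\end{equation}
For $P_g(Y,Z)$ one replaces the factor containing $g$ by its slice.

These descriptions also apply to $\L|F$ at $\pi x$ and at $\pi a$, and $\pi$ acts on them factor by factor. It takes $P(Y_{i-1},Y_i)$ to $P(Y_{i-1}|_F,Y_i|_F)$. The latter is a point when the $i$th block is disjoint from $F$.

It remains to find charts at the origin of each factor. We do so with the Alexander trick, in a way familiar from the theory of $PL$ bundles (compare~\cite{Lu,Mn}). Let $C$ and $C'$ be supports of finite polyhedral fans, let $\pi:C\to C'$ be a coordinate projection, and let $\D$ be a finite family of supports of subfans of $C$. Define $B$, $K$ and $\partial K$ as in~\eqref{box}, with $C$ and $C'$ in place of $V$ and $V_F$. Write $K_u$ and $\partial K_u$ for the fibers over $u\in B$.

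Call $K_u$ \emph{conical} if there is a homeomorphism from $K_u$ to the cone over $\partial K_u$ which is the identity on $\partial K_u$ and takes $D\cap K_u$ to the cone over $D\cap\partial K_u$ for each $D\in\D$. The cone over the empty set is a point.

\begin{lemma}\label{cone}
Suppose that
\begin{enumerate}
\item $\pi:K\to B$ has a product chart respecting $\partial K$ and $\D$ at every point other than $0$;
\item every component of $B\setminus\{0\}$ contains a point $u$ for which $K_u$ is conical.
\end{enumerate}
Then $\pi:C\to C'$ has a global trivialization respecting $\D$.
\end{lemma}

\begin{proof}
Put $\Lambda=\partial K_0$, so that $K_0$ is the cone over $\Lambda$. By (1) and Theorem~\ref{submersion}, $\partial K\to B$ is a bundle. As $B$ is contractible, there is a trivialization $\tau:\Lambda\times B\to\partial K$ which respects $\D$ and is the identity over $0$.

By the same theorem, $K$ is a bundle over $B\setminus\{0\}$, with trivializations respecting $\partial K$ and $\D$. By (2) all its fibers are conical. Homeomorphisms between the bases of cones extend by coning, so we can choose local trivializations with fiber $K_0$ that agree with $\tau$ on $\Lambda$. The transition functions then lie in the group of homeomorphisms $h$ of $K_0$ that fix $\Lambda$ pointwise and preserve every $D\cap K_0$. This group is contracted by the Alexander homotopy: $h_0$ is the identity, and for $0<t\le1$
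$$h_t(w)=\begin{cases}t\,h(w/t)&\text{if }|w|\le t,\\ w&\text{if }|w|\ge t.\end{cases}$$
So over the compact polyhedron $\{|u|=1/2\}$ the bundle has a trivialization that respects $\D$ and agrees with $\tau$.

Let $C_0$ be the fiber of $C$ over $0$. The two trivializations combine to a homeomorphism from
$$\{(w,u)\in C_0\times C':\max(|w|,2|u|)=1\}$$
onto $\{x\in C:\max(|x|,2|\pi x|)=1\}$, which commutes with the projections and respects $\D$. The spaces $C_0\times C'$ and $C$ are the infinite cones over these compact sets. Since $\pi$ is linear, the positively homogeneous extension is the required trivialization.
\end{proof}

We apply this first, with $\D=\emptyset$, to the map
\begin{equation}\label{slice}
\pi:P_g(Y,Z)\longrightarrow P_g(Y|_F,Z|_F),\qquad g\in I\cap F.
\end{equation}
Ball theorems related to the next lemma are proved for real tropical linear spaces by Olarte, Rinc\'on and Smith~\cite{ORS}.

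\begin{lemma}\label{ball}
For the map~\eqref{slice} and a dense set of $u\in B$, the fiber $K_u$ is a $PL$ ball with boundary $\partial K_u$.
\end{lemma}

\begin{proof}
We first show that every $K_u$ is nonempty and collapsible. Let $c\in[Y|_F,Z|_F]$. By Lemma~\ref{lift} some $X\le Z$ restricts to $c$, and then $Y\circ X$ is an element of $[Y,Z]$ that restricts to $c$. The elements with this property are closed under composition, so there is a greatest one, $\mu(c)$. If $c\le c'$, then $\mu(c)\circ\mu(c')$ restricts to $c'$, and therefore $\mu(c)\le\mu(c')$.

Now $K_u$ is the fiber over $u$ of the simplicial map between the order complexes of $[Y,Z]$ and $[Y|_F,Z|_F]$. Let $u$ lie in the relative interior of the simplex $c_1<\dots<c_j$. Then $K_u$ is a polytopal complex with one cell for each chain $\sigma$ whose image is $\{c_1,\dots,c_j\}$. This cell is a product of simplices $\sigma_1\times\dots\times\sigma_j$, where $\sigma_i$ is the part of $\sigma$ over $c_i$.

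Pair each such chain that does not contain $\mu(c_j)$ with the chain obtained by adding $\mu(c_j)$. Removing the pairs in order of decreasing dimension is a collapse onto the cells with $\sigma_j=\{\mu(c_j)\}$. Repeat with $\mu(c_{j-1}),\dots,\mu(c_1)$. What remains is the single vertex given by the chain $\mu(c_1)<\dots<\mu(c_j)$.

Next, triangulate the unit balls of the two slices in~\eqref{slice} so that $\pi$ is simplicial. Let $u$ be interior to a maximal simplex $\eta$ of the target. Such points are dense in $B$. The fiber $K_u$ now has one cell for each simplex $\rho$ that maps onto $\eta$. Since $\eta$ is maximal, every simplex containing $\rho$ also maps onto $\eta$. So the link of this cell in $K_u$ is isomorphic to the link of $\rho$ in the source, and the source is a $PL$ ball. The link is therefore a $PL$ ball if $\rho$ lies in $\{|a|=1\}$, and a $PL$ sphere otherwise. Hence $K_u$ is a $PL$ manifold with boundary $\partial K_u$, and Theorem~\ref{whitehead} applies.
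\end{proof}

\begin{corollary}\label{interval}
The map~\eqref{slice} is a trivial bundle. So is $\pi:P(Y,Z)\to P(Y|_F,Z|_F)$, for all $Y\le Z$.
\end{corollary}

\begin{proof}
We use induction on $|I|$. If $I\cap F=\emptyset$, the second map has a point as its target. Otherwise it is the product of~\eqref{slice} with the identity of $\R$. So it suffices to check the hypotheses of Lemma~\ref{cone} for~\eqref{slice}. Hypothesis (2) follows from Lemma~\ref{ball}.

For (1), let $a\in K$ be nonzero. As $a_g=0$, it has at least two distinct values, so every factor in~\eqref{localP} has fewer than $|I|$ coordinates. By induction $\pi$ is trivial on each factor. Since $|\pi a|<1$, the blocks on which $a=\pm1$ are disjoint from $F$, and their factors map to points. Near $a$, the sets $K$ and $\partial K$ are defined by conditions on those factors alone. The product of the trivializations therefore gives a chart for $K$ at $a$ that respects $\partial K$.
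\end{proof}

We return to $\pi:V\to V_F$, with $K$ as in~\eqref{box}.

\begin{lemma}\label{conical}
Let $F\ne\emptyset$, let $G$ be a complement of $F$, and let $\D=\{H_e:e\in G\}$. For every tope $b$ of $\L|F$, the fiber $K_{b/2}$ is conical.
\end{lemma}

\begin{proof}
On $V(\L^b)$ we have $\pi x=\gamma(x)b$ for a linear function $\gamma$. Let $\Sigma^+$ be the closed hemisphere $\{\gamma\ge0\}$ of $\Sigma(\L^b)$, and let $\Sigma^0$ be its equator $\{\gamma=0\}$. The fiber $K_{b/2}$ lies in $V(\L^b)$. The map $x\mapsto x/|x|$ takes it homeomorphically onto the subset $\{\gamma\ge1/2\}$ of $\Sigma^+$. This map preserves every $H_e$ and takes $\partial K_{b/2}$ to $\{\gamma=1/2\}$.

By Proposition~\ref{topology}(3) and~\eqref{sumb}, the pseudospheres indexed by $F\cup G$ divide $\Sigma^+$ into $PL$ balls, with face poset
$$\bigl(\{0,b\}\times(\L|G)\bigr)\setminus\{(0,0)\}.$$
This is also the face poset of the cone over $\Sigma^0$, with apex $(b,0)$. Extending cell by cell, we obtain a $PL$ homeomorphism from $\Sigma^+$ to that cone. It is the identity on $\Sigma^0$, and for $e\in G$ it takes $H_e\cap\Sigma^+$ to the cone over $H_e\cap\Sigma^0$. Let $\gamma':\Sigma^+\to[0,1]$ be the resulting cone coordinate, equal to $0$ on $\Sigma^0$. For $0<\varepsilon<1$ the set $\{\gamma'\ge\varepsilon\}$ is a cone over $\{\gamma'=\varepsilon\}$, and the members of $\D$ meet it in subcones.

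The functions $\gamma$ and $\gamma'$ are nonnegative on $\Sigma^+$ and have the same zero set. Choose a triangulation of $\Sigma^+$ on whose simplices both are affine, and in which the members of $\D$ are subcomplexes. For small $\varepsilon>0$, the sets $\{\gamma\ge\varepsilon\}$ and $\{\gamma'\ge\varepsilon\}$ arise by cutting the same vertices off each simplex. So they are isomorphic polytopal complexes, by an isomorphism that preserves $\D$ and matches the level sets at $\varepsilon$. In the triangulation of $\Sigma^+$ by chains, $\gamma$ takes only the values $0$ and $1$ at vertices. The same argument therefore identifies $\{\gamma\ge\varepsilon\}$ with $\{\gamma\ge1/2\}$. Thus $K_{b/2}$ is conical.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We use induction on $r$. If $F=\emptyset$, then $B$ is a point and there is nothing to prove. So let $F\ne\emptyset$. By Lemma~\ref{modular}(2) we may assume that $G$ is a complement of $F$.

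Let $x\in K$ be nonzero, and consider the decomposition~\eqref{localV}. By Corollary~\ref{interval}, $\pi$ is trivial on each factor $P(Y_{i-1},Y_i)$. The oriented matroid $\L|z(Y_m)$ has rank less than $r$. In it $F\cap z(Y_m)$ is a modular flat by Lemma~\ref{modular}(1), and $G\cap z(Y_m)$ is a flat disjoint from this one. By induction the last factor has a product chart at its origin respecting the $H_e$ with $e\in G\cap z(Y_m)$. The other $H_e$ with $e\in G$ do not contain $x$.

If $|x|<1$, then $K$ is a neighborhood of $x$ in $V$. If $|x|=1$, then the first block is disjoint from $F$, so the first factor maps to a point. Near $x$ the sets $K$ and $\partial K$ are then defined by conditions on that factor alone. In both cases the product of the charts, suitably shrunk, gives the required chart at $x$.

This verifies hypothesis (1) of Lemma~\ref{cone} for $\D=\{H_e:e\in G\}$. Every component of $B\setminus\{0\}$ contains $b/2$ for some tope $b$, so hypothesis (2) holds by Lemma~\ref{conical}. Lemma~\ref{cone} now supplies the chart at $0$.
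\end{proof}

This finishes the proof of Theorem~\ref{main}.

\section{Final remarks}

Modularity is necessary in Theorem~\ref{main}.

\begin{proposition}
If a flat $F$ is not modular, then the map $\pi\times\pi:M(\L)\to M(\L|F)$ is not locally trivial.
\end{proposition}

\begin{proof}
Put $s=r-\rk F$, and for a flat $G$ put $d(G)=\rk G-\rk(F\cap G)$. Take a flat that violates the modular equation and enlarge it as in the proof of Lemma~\ref{modular}(2), a step that does not use modularity. This gives a flat $G$ with $d(G)>s$. Enlarging the empty flat in the same way gives a flat $G'$ disjoint from $F$ with $d(G')\ge s$.

There is a chain of $d(G)+1$ covectors whose zero sets decrease from $G$ to $F\cap G$. They all have the same restriction to $F$, so they span a $d(G)$-simplex in one fiber of $\pi$. Likewise $G'$ gives a $d(G')$-simplex, whose interior points have no zero coordinate. The product of the two open simplices lies in one fiber of $M(\L)$ and has dimension greater than $2s$. This is impossible for a bundle with total space of dimension $2r$ over a manifold of dimension $2r-2s$.
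\end{proof}

The bundle has a section. Choose a covector $Z$ with $z(Z)=F$, and apply the map $u\mapsto u+(1+|u|)Z$ from $V_F$ to $V$ in both factors. The homotopy sequence therefore splits, and we obtain the following.

\begin{corollary}
Let $F$ be modular, and let $\Phi$ be the fiber in Theorem~\ref{main}. Then $\pi_1M(\L)\cong\pi_1\Phi\rtimes\pi_1M(\L|F)$. Moreover $M(\L)$ is aspherical if and only if both $\Phi$ and $M(\L|F)$ are.
\end{corollary}

An oriented matroid is \emph{supersolvable} if it has a maximal chain of flats all of which are modular. Many of these are not realizable~\cite{Mu}. The next corollary extends Terao's theorem to them, and strengthens M\"ucksch's theorem that they are aspherical.

\begin{corollary}
If $\L$ is supersolvable of rank $r$, then $M(\L)$ is the total space of a tower of $r$ fiber bundles whose fibers are planes with finitely many punctures. Its universal cover is homeomorphic to $\R^{2r}$.
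\end{corollary}

\begin{proof}
When $s=1$, the space $A_b$ is a line on which the $H_e$ are points, so the fiber is a punctured plane. In rank one, $M(\L)$ is itself a punctured plane. The tower is obtained by induction, using Lemma~\ref{modular}(1). By induction again, the base of the top bundle has universal cover $\R^{2r-2}$. The bundle becomes trivial over this cover, and a punctured plane has universal cover $\R^2$.
\end{proof}

The map in Theorem~\ref{main} is piecewise linear, but the trivializations that we construct are only topological. We expect that they can be improved.

\begin{conjecture}
For a modular flat $F$, the map $M(\L)\to M(\L|F)$ is a $PL$ fiber bundle.
\end{conjecture}

\end{document}
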